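\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\allowdisplaybreaks

\begin{document}

\title{An Euler-Maclaurin formula for sums over real polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Euler-Maclaurin formula for Riemann sums with solid angle weights over an arbitrary convex polytope, with no rationality assumption. The formula holds to every order below a critical one, which is read off from an explicit series, and no formula of this type holds to a higher order uniformly over the translates of the lattice. We compute the critical order for all polygons and for all polytopes with algebraic normals. For the latter, in dimension at most four it depends only on how many lattice points can lie on an irrational facet, and in every higher dimension this is false.
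\end{abstract}

\maketitle

\section{Introduction}

In 1922 Hardy and Littlewood \cite{HL} studied the integer points in a right triangle with irrational slope. If $w_1,w_2>0$ and $w_1/w_2$ is irrational, the number of solutions of $w_1n_1+w_2n_2\le t$ in non-negative integers is
\[
\frac{t^2}{2w_1w_2}+\frac{t}{2w_1}+\frac{t}{2w_2}+o(t),
\]
and the size of the remainder depends on how well $w_1/w_2$ is approximated by fractions. The first term is an integral and the next two come from the boundary. This is the beginning of an Euler-Maclaurin formula which, unlike the one behind Pick's theorem, stops at an order decided by arithmetic. Our goal is to find such a formula, and the order at which it stops, for every convex polytope.

Let $P\subset\R^d$ be a convex polytope with non-empty interior. Fix a smooth radial function $\varphi\ge0$ with integral $1$, supported in the unit ball, and put $\varphi_\delta(y)=\delta^{-d}\varphi(y/\delta)$. The normalized solid angle of $P$ at $y$ is
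\[
\omega_P(y)=\lim_{\delta\to0+}\varphi_\delta*\chi_P(y).
\]
For real $t\ge1$ and $x\in\R^d$ we consider the weighted Riemann sums
\[
S_t(g,x)=t^{-d}\sum_{n\in\Z^d}\omega_P\Big(\frac{n+x}t\Big)\,g\Big(\frac{n+x}t\Big).
\]
These are periodic in $x$, and their Fourier coefficients are $\widehat{g\chi_P}(t\xi)$, $\xi\in\Z^d$, where $\widehat f(\xi)=\int f(y)e^{-2\pi i\xi\cdot y}dy$.

Brandolini, Colzani, Robins and Travaglini \cite{BCRT} proved that for an integer polygon $S_N(g,0)$ has an expansion in even powers of the integer $N$, and they conjectured the same in every dimension. This was proved by Brandolini, Colzani, Gariboldi, Gigante and Monguzzi \cite{BCGGM}. The case $g=1$ goes back to Macdonald \cite{Mac}; see also \cite{DLR,MR}. For sums without weights there are expansions by Guillemin and Sternberg \cite{GS}, Tate \cite{T}, and Berline and Vergne \cite{BV}. The last of these is the most general, and it requires the facets to have rational normals.

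For irrational polytopes, the results of higher order that we know concern $g=1$. Randol \cite{R} and Skriganov \cite{S98} compared the number of integer points with the volume under irrationality conditions on the faces. Borda \cite{Bo} obtained lower order terms for right-angled simplices and cross-polytopes whose algebraic parameters are linearly independent over $\mathbb Q$. For these simplices Skriganov \cite{S26} has recently reduced the remainder to $O(t^\eps)$, and he has also treated non-algebraic parameters.

We attach to every $P$ an exponent $\kappa(P)$ and prove that
\[
S_t(g,x)=\int_Pg+\frac{E_1(t,x)}{t}+\frac{E_2(t,x)}{t^2}+\dots+O(t^{-s})
\qquad\text{if } s<d-\kappa(P).
\]
The coefficients are bounded, and they are integrals over the faces of normal derivatives of $g$. No such formula holds if $s>d-\kappa(P)$. These are Theorems \ref{main} and \ref{sharp}, and Theorem \ref{values} evaluates $\kappa(P)$. The known Theorem \ref{known} is recalled for comparison.

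\section{Euler-Maclaurin summation on integer polytopes}

Let $B_\ell(x)=-\sum_{\xi\ne0}(2\pi i\xi)^{-\ell}e^{2\pi i\xi x}$ be the periodic Bernoulli functions. For a segment $P=[a,b]$ the classical formula reads
\[
S_t(g,x)\sim\int_a^bg+\sum_{\ell\ge1}t^{-\ell}\Big(B_\ell(x-tb)g^{(\ell-1)}(b)-B_\ell(x-ta)g^{(\ell-1)}(a)\Big).
\]
Since $B_\ell(-x)=(-1)^\ell B_\ell(x)$, the odd powers disappear when $a,b,t$ are integers and $x=0$. In higher dimension one has the following.

\begin{theorem}[\cite{BCRT} for $d=2$, \cite{BCGGM} in general]\label{known}
If $P$ has integer vertices, $s$ is a positive integer and $g\in C^s$, then there are constants $E_{2\ell}$ such that, for positive integers $N$,
\[
S_N(g,0)=\int_Pg+\sum_{0<2\ell<s}E_{2\ell}N^{-2\ell}+O(N^{-s}).
\]
\end{theorem}

The proofs expand $\widehat{g\chi_P}(N\xi)$ in powers of $1/N$ and sum over $\xi$. When a face is irrational, $\xi$ can be almost orthogonal to it without being orthogonal, and this expansion has small denominators. The exponent defined in the next section measures their effect.

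\section{Euler-Maclaurin summation on real polytopes}

Let $F$ be a face of $P$, possibly $P$ itself. We denote by $v_F$ a vertex of $F$, by $L_F$ the linear subspace parallel to $F$, and by $\xi_F$ the orthogonal projection of $\xi$ on $L_F$. A subspace is \emph{rational} if it is spanned by integer vectors, and $F$ is rational if $L_F$ is. The tangent cone $T_F$ is the cone generated by $P-y_0$, with $y_0$ in the relative interior of $F$. It splits as $T_F=L_F+K_F$, where $K_F$ is a pointed cone in $L_F^\perp$.

Let $\be$ run over the unit vectors along the edges of $K_F$. A triangulation of $K_F$ without new edges shows that, when $\operatorname{Re}\zeta\cdot\be>0$ for every $\be$,
\[
I_F(\zeta)=\int_{K_F}e^{-\zeta\cdot z}dz=\frac{p_F(\zeta)}{\prod_{\be}\zeta\cdot\be},
\]
with $p_F$ a homogeneous polynomial. This polynomial is constant when $K_F$ is simplicial, hence always when $P$ is simple. Borrowing H\"ormander's way of measuring a polynomial, we set
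\[
W_F(\rho,\xi)=\frac{\sum_\alpha\rho^{|\alpha|}|\partial^\alpha p_F(\xi)|}{\prod_{\be}(\rho+|\xi\cdot\be|)},\qquad
Z_F(\gamma,\eps)=\sum_{\substack{\xi\in\Z^d\\0<|\xi_F|\le1}}\frac{|\xi_F|^{\gamma-\dim F}\,W_F(|\xi_F|,\xi)}{|\xi|^{\eps}}.
\]
Finally,
\[
\kappa(P)=\inf\{\gamma\in\R:\ Z_F(\gamma,\eps)<\infty\text{ whenever }\eps>0\text{ and }0<\dim F<d\}.
\]

We call a bounded function $c$ \emph{regular} if $\varphi_\delta*c(x)\to c(x)$ at every point as $\delta\to0+$. Regularity is preserved by uniform limits, and a regular periodic function is determined by its Fourier coefficients. The space $C^s$ consists of the functions on $\R^d$ with bounded continuous derivatives up to order $s$, with the usual H\"older condition if $s$ is not an integer.

\begin{theorem}\label{main}
Let $P$ be any convex polytope in $\R^d$ with non-empty interior. For every face $F\ne P$ and every integer $0\le j<\dim F-\kappa(P)$ there is a homogeneous differential operator $D_{F,j}(x)$ of order $j$, with constant coefficients depending on the parameter $x$ and with derivatives only in directions orthogonal to $F$, such that the following holds. Set
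\[
E_\ell(t,x)=\sum_{1\le\codim F\le\ell}\ \int_FD_{F,\ell-\codim F}(x-tv_F)\,g .
\]
If $0<s<d-\kappa(P)$, then for every $g\in C^s$, $t\ge1$ and $x\in\R^d$,
\begin{equation}\label{EM}
\Big|S_t(g,x)-\int_Pg-\sum_{1\le\ell<s}\frac{E_\ell(t,x)}{t^\ell}\Big|\le C(P,s)\,\frac{\|g\|_{C^s}}{t^{s}}.
\end{equation}
As functions of $x$, the coefficients of $D_{F,j}(x)$ are regular, have mean zero, and are invariant under $\Z^d+L_F$. Moreover
\begin{equation}\label{parity}
D_{F,j}(-x)=(-1)^{\codim F+j}D_{F,j}(x).
\end{equation}
\end{theorem}

Changing the coefficients cannot extend the range of $s$.

\begin{theorem}\label{sharp}
If $s>d-\kappa(P)$, there is a smooth function $g$ with compact support such that $\int_F\partial^\alpha g=0$ for every $\alpha$ and every face $F$, including $P$, and yet
\[
\limsup_{t\to\infty}\ t^s\sup_x|S_t(g,x)|=\infty .
\]
\end{theorem}

If $P$ has an irrational facet, let $m(P)$ be the largest rank of $L_G\cap\Z^d$ over the irrational facets $G$. The largest number of points of a translate of $\Z^d$ on an irrational facet of $tP$ has order $t^{m(P)}$.

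\begin{theorem}\label{values}
(1) If all facets are rational, then $\kappa(P)=-\infty$. Otherwise $m(P)\le\kappa(P)\le d-1$.

(2) If $P$ is a polygon with an irrational side, and $\mu\in[2,\infty]$ is the largest irrationality exponent of its irrational slopes, then $\kappa(P)=1-1/(\mu-1)$.

(3) Assume that all facets have normals with algebraic coordinates, and that at least one is irrational. Then $\kappa(P)$ is a rational number, the largest value of finitely many linear programs described in Section \ref{sec:values}, and
\[
m(P)\le\kappa(P)\le\max\{m(P),d-4\}.
\]
In particular $\kappa(P)=m(P)$ if $d\le4$. For every $d\ge5$ there is a simplex of this kind with $m(P)=0$ and $\kappa(P)=d-4$.
\end{theorem}

Theorem \ref{known} is a special case. If $P$ has integer vertices, then $\kappa(P)=-\infty$ and $D_{F,j}(-Nv_F)=D_{F,j}(0)$, and \eqref{parity} removes the odd powers. Since the weights are additive, Theorem \ref{main} also applies to finite unions of polytopes with disjoint interiors. For rational facets, formulas with normal derivatives are those of \cite{T,BV}.

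The power of $t$ in \eqref{EM} is the best possible for the class $C^s$, as one sees by taking $x=0$ and $g(y)=t^{-s}\sin^2(\pi ty_1)g_0(y)$, with $g_0\geq 0$ supported inside $P$. We make no claim about the endpoint $s=d-\kappa(P)$, and we do not recover the logarithmic bounds of \cite{HL,S98,S26}. Theorem \ref{sharp} concerns estimates uniform in $x$, and for a particular $x$ the remainder may be smaller.

\section{Proofs of Theorem \ref{main} and Theorem \ref{sharp}}

Near a face, $P$ is a translate of a tangent cone, so we first study
\[
\Sigma_F(f,x)=\sum_{n\in\Z^d}\omega_{T_F}(n+x)f(n+x).
\]
For $f\in C_c^\infty$ this is a regular periodic function of $x$, with Fourier coefficients $\widehat{f\chi_{T_F}}(\xi)$. We use its Fourier series only when $f$ has many vanishing moments along $F$. The operators $D_{F,j}$ are then built in the space variable, by the dyadic decomposition and Taylor subtraction that are customary in extending a distribution across a subspace.

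When $F$ is fixed we put $k=\dim F$, we drop the subscript from $L,T,K,I,p,W$, and we denote by $\nu$ the number of edges of $K$. Points are written $y=u+z$, with $u\in L$ and $z\in L^\perp$. We set
\[
\|f\|_r=\max_{|\alpha|\le M}r^{|\alpha|}\|\partial^\alpha f\|_\infty ,
\]
where $M$ is a large integer which may be increased finitely many times. Neither $M$ nor the constants in $\lesssim$, $\asymp$, $O(\cdot)$ depend on $x$, on the test function, or on the scales.

\begin{lemma}\label{weights}
Let $F\ne P$.

(1) $W(\rho',\xi)\le\max\{\rho/\rho',\rho'/\rho\}^{\nu}\,W(\rho,\xi)$.

(2) There is a finite set $H\subset\R^d$, with $\eta\cdot\be>0$ for all $\eta\in H$ and all $\be$, such that $W(\rho,\xi)\asymp\max_{\eta\in H}|I(\rho\eta+2\pi i\xi)|$.

(3) If $\xi_F\neq0$, then $W(|\xi_F|,\xi)\lesssim\sum\prod_{j=k+1}^d|\xi_{F_j}|^{-1}$, where the sum is over the chains of faces $F=F_k\subset\dots\subset F_d=P$ with $\dim F_j=j$.
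\end{lemma}

\begin{proof}
(1) holds because $\deg p\le\nu$.

(2) Both sides are homogeneous of degree $k-d$ in $(\rho,\xi)$, so let $\rho=1$. Choose $H$ so that no non-zero polynomial of degree at most $\nu$ vanishes on it. Then $\max_H|p(\eta+2\pi i\xi)|$ is comparable with the sum of the moduli of the coefficients of $\eta\mapsto p(\eta+2\pi i\xi)$, hence with $\sum_\alpha|\partial^\alpha p(\xi)|$. Also $|(\eta+2\pi i\xi)\cdot\be|\asymp1+|\xi\cdot\be|$.

(3) We iterate the divergence theorem along chains of faces, as in \cite{R,S98,DLR}. Let $\zeta=|\xi_F|\eta+2\pi i\xi$ with $\eta\in H$. For a face $G\supsetneq F$, let $\zeta'$ be the projection of $\zeta$ on the complex span of $K\cap L_G$. The projection of $\eta$ is not zero, so $|\zeta'|\gtrsim|\xi_G|$. On this span the field $\overline{\zeta'}e^{-\zeta\cdot z}$ has divergence $-|\zeta'|^2e^{-\zeta\cdot z}$. Hence the modulus of the integral of $e^{-\zeta\cdot z}$ over $K\cap L_G$ is at most $|\zeta'|^{-1}$ times the sum of the moduli of the integrals over its facets. Iterate, and apply (2).
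\end{proof}

\begin{lemma}\label{moments}
Let $\kappa(P)<\gamma<k<d$. There is an integer $N\geq1$ with the following property. If $r\ge1$, if $f$ is smooth and supported in $\{|y|\le r\}$, and if $\int_Lf(u+z)u^\alpha du=0$ for all $z$ and all $|\alpha|<N$, then $|\Sigma_F(f,x)|\lesssim r^\gamma\|f\|_r$.
\end{lemma}

\begin{proof}
If $k=0$ then $f=0$. Let $k\ge1$ and $\|f\|_r=1$, and write $\Sigma(x)=\Sigma_F(f,x)$. Fix $\kappa(P)<\beta<\gamma$ and set $A=d-1-\gamma$, $\eps=\min\{1,(\gamma-\beta)/A\}$ and $\delta=\delta_0r^{-A}$, with a constant $\delta_0\le1$ chosen below. Then
\begin{equation}\label{delta}
\delta r^{d-1}+r^\beta\delta^{-\eps}\lesssim r^\gamma .
\end{equation}

We first compare $\Sigma$ with $\varphi_\delta*\Sigma$. The cone $T$ is bounded by the hyperplanes $L_G$, where $G\supseteq F$ is a facet of $P$. Cut $\R^d$ along the hyperplanes $a\cdot x\in\Z$, where $a$ is a coordinate vector or a primitive integer normal of a rational $L_G$. Modulo $\Z^d$ there are finitely many open cells, all bounded and convex. Choose $\delta_0$ so that each contains a ball of radius $\delta_0$.

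Since $\Sigma$ is regular, it suffices to bound it at a point $x$ of a cell. By convexity, this cell contains a ball $B$ of radius $\delta$ at distance $O(\delta)$ from $x$. For $x'\in B$, the points $n+x$ and $n+x'$ lie on the same side of every rational $L_G$. Hence
\[
|\Sigma(x)-\Sigma(x')|\lesssim\delta r^{d-1}+\sum_{G\text{ irrational}}\mathcal N_G,
\]
where $\mathcal N_G$ counts the points $n+x$ of modulus $O(r)$ at distance $O(\delta)$ from $L_G$. Majorize the characteristic function of this slab by a non-negative Schwartz function with compact spectrum, dilated by $r$ along $L_G$ and by $\delta$ across it. The Poisson summation formula gives
\[
\mathcal N_G\lesssim\delta r^{d-1}\,\#\{\xi\in\Z^d:\ |\xi_G|\le1/r,\ |\xi|\le1/\delta\}.
\]
Every non-zero $\xi$ in this set has $\xi_G\neq0$. Since $W_G(|\xi_G|,\xi)\asymp|\xi|^{-1}$, it contributes at least a constant times $r^{d-1-\beta}\delta^{1+\eps}$ to the convergent series $Z_G(\beta,\eps)$. So $\mathcal N_G\lesssim\delta r^{d-1}+r^\beta\delta^{-\eps}$. Averaging over $B$ and using \eqref{delta}, we obtain
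\begin{equation}\label{smooth}
|\Sigma(x)|\lesssim r^\gamma+\|\varphi_\delta*\Sigma\|_\infty\le r^\gamma+\sum_{\xi\in\Z^d}|\widehat\varphi(\delta\xi)|\,|\widehat{f\chi_T}(\xi)|.
\end{equation}

Next we estimate the Fourier coefficients. Put $g(y)=f(ry)$ and $g_1(y)=g(y)e^{\eta\cdot z}$, with $\eta\in H$. Fourier inversion in $z$ gives
\[
\widehat{g\chi_T}(\xi)=\int_{L^\perp}\widehat{g_1}(\xi_F+\theta)\,I(\eta+2\pi i(\xi-\theta))\,d\theta .
\]
By Lemma \ref{weights}(2) and Taylor's formula for $p$, the second factor is $O((1+|\theta|)^{2\nu}W(1,\xi))$. By smoothness and the vanishing moments, the first is
\[
O\big(\min\{|\xi_F|,|\xi_F|^{-1}\}^N(1+|\theta|)^{-2\nu-d-1}\big).
\]
Thus the coefficients with $\xi_F=0$ vanish. For the others, put $\lambda=\max\{r|\xi_F|,(r|\xi_F|)^{-1}\}$. Rescaling and using Lemma \ref{weights}(1), we get
\[
|\widehat{f\chi_T}(\xi)|\lesssim\lambda^{-N}r^kW(1/r,\xi)\le\lambda^{\nu+k-\beta-N}\,r^\beta\,|\xi_F|^{\beta-k}W(|\xi_F|,\xi).
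\]
Take $N\ge\nu+k-\beta$. Since $|\widehat\varphi(\delta\xi)|\lesssim(\delta|\xi|)^{-\eps}$, the terms of \eqref{smooth} with $|\xi_F|\le1$ add up to $O(r^\beta\delta^{-\eps}Z_F(\beta,\eps))=O(r^\gamma)$. If $|\xi_F|>1$, integration by parts along $L$ gives $|\widehat{f\chi_T}(\xi)|\lesssim r^{d-N}$. These terms add up to $O(\delta^{-d}r^{d-N})$, which is $O(r^\gamma)$ for $N$ large.
\end{proof}

The faces of $T_F$ are the cones $T_F\cap L_G$ with $G\supseteq F$. We put $D_{P,0}=1$ and $D_{P,j}=0$ for $j\ge1$.

\begin{lemma}\label{cones}
Let $\kappa(P)<\gamma<d$, with $\gamma$ not an integer. For $0\le j<\dim F-\gamma$ there are homogeneous operators $D_{F,j}(x)$ of order $j$, normal to $F$, with regular coefficients invariant under $\Z^d+L_F$, such that for every face $F$ the remainder
\[
R_F(f,x)=\Sigma_F(f,x)-\sum_{G\supseteq F}\ \sum_{j<\dim G-\gamma}\int_{T_F\cap L_G}D_{G,j}(x)f
\]
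satisfies $|R_F(f,x)|\lesssim r^\gamma\|f\|_r$ whenever $f$ is smooth and supported in a ball of radius $r\ge1$.
\end{lemma}

\begin{proof}
We use descending induction on $k=\dim F$. For $F=P$, the Poisson summation formula gives $|R_P(f,x)|\le\sum_{\xi\ne0}|\widehat f(\xi)|\lesssim r^{d-M}\|f\|_r$.

Let $k<d$, and let $R(f)=R(f,x)$ be defined as $R_F(f,x)$, but without the terms with $G=F$. It is regular and periodic in $x$, and
\begin{equation}\label{transl}
R(f,x+v)=R(f(\cdot+v),x)\qquad(v\in L).
\end{equation}

\emph{Estimates away from $L$.} By compactness and homogeneity there is $0<c<1/4$ with the following property. A ball of radius $c\rho$ that meets $\{\rho/2\le|z|\le2\rho\}$ either misses $T_F$, or inside it $T_F$ coincides with $T_G$ for some $G\supsetneq F$. For functions supported in such a ball, $R$ equals $0$ or $R_G$. This settles the case in which the support of $f$ is at distance at least a large multiple of $r$ from $L$. In the remaining case, by \eqref{transl} and after enlarging $r$ by a bounded factor, we may assume that $f$ is supported in $\{|y|\le r\}$ and that $r$ is a power of $2$.

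Let $\psi(z)$ be smooth, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Set $\psi_1=\psi$, and $\psi_\rho(z)=\psi(z/\rho)-\psi(2z/\rho)$ for $\rho=2,4,8,\dots$ If $f_1$ is smooth and supported where $|u|\lesssim r_1$, and if $\rho\lesssim r_1$, then
\begin{equation}\label{shell}
|R(f_1\psi_\rho)|\lesssim(r_1/\rho)^k\rho^\gamma\|f_1\psi_\rho\|_\rho .
\end{equation}
Indeed, a partition of unity splits $f_1\psi_\rho$ into $O((r_1/\rho)^k)$ pieces supported in balls of radius $c\rho$. For $\rho\ge2$ the induction hypothesis applies to each piece. For $\rho=1$ each piece is estimated trivially, since the coefficients of the $D_{G,j}$ are bounded.

\emph{Taylor subtraction.} Let $J$ be the least non-negative integer greater than $k-\gamma$, and write
\[
f=\sum_{|\alpha|<J}h_\alpha(u)z^\alpha\psi(z/r)+f^*,\qquad h_\alpha(u)=\partial_z^\alpha f(u)/\alpha! .
\]
Taylor's formula gives $\|f^*\psi_\rho\|_\rho\lesssim(\rho/r)^J\|f\|_r$. By \eqref{shell}, summing over the dyadic $\rho\le2r$,
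\[
|R(f^*)|\lesssim r^{k-J}\sum_{\rho}\rho^{\gamma-k+J}\|f\|_r\lesssim r^\gamma\|f\|_r .
\]
If $k<\gamma$, then $J=0$ and the proof is complete.

\emph{The coefficients.} Let $k>\gamma$ and fix $|\alpha|<J$. Put $\sigma=k-\gamma-|\alpha|>0$ and $\phi_\rho(z)=z^\alpha\psi(z/\rho)$. For dyadic $\rho\geq1$, and for $h$ smooth on $L$ and supported where $|u|\lesssim\rho$, we have
\begin{align}
|R(h\,(\phi_{2\rho}-\phi_\rho))|&\lesssim\rho^{k-\sigma}\|h\|_\rho,\label{a}\\
|R(h\,\phi_\rho)|&\lesssim\rho^{k}\|h\|_\rho,\label{b}\\
|R(h\,\phi_\rho)|&\lesssim\rho^{k-\sigma}\|h\|_\rho\quad\text{if the moments of $h$ of order $<N$ vanish.}\label{c}
\end{align}
The first is \eqref{shell}. The second follows by summing \eqref{shell} over the dyadic scales up to $\rho$, since $\sigma>0$. The third is Lemma \ref{moments}: the faces of $T$ are invariant under $L$, so all the integrals in $R$ vanish.

Choose $\Phi\in C_c^\infty(L)$ with integral $1$ and vanishing moments of orders $1,\dots,N-1$, and put $\Phi_\rho=\rho^{-k}\Phi(\cdot/\rho)$. By \eqref{a} and \eqref{c}, $R(\Phi_{2\rho}\phi_{2\rho})-R(\Phi_\rho\phi_\rho)=O(\rho^{-\sigma})$. Hence
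\[
c_\alpha(x)=\lim_{\rho\to\infty}R(\Phi_\rho\phi_\rho,x)
\]
exists along dyadic $\rho$, uniformly in $x$, and it is regular and periodic. For fixed $v\in L$ we have $\|\Phi_\rho(\cdot+v)-\Phi_\rho\|_\rho=O(\rho^{-k-1})$, so \eqref{transl} and \eqref{b} give $c_\alpha(x+v)=c_\alpha(x)$.

Now let $h=h_\alpha$, and put $h^\rho=h*\Phi_\rho$ for $\rho\ge r$. Then
\[
\|h^\rho\|_\rho\lesssim(r/\rho)^k\|h\|_r,\qquad\Big\|h^\rho-\Phi_\rho\int_Lh\Big\|_\rho\lesssim(r/\rho)^{k+1}\|h\|_r .
\]
The second estimate and \eqref{b} show that $R(h^\rho\phi_\rho)\to c_\alpha(x)\int_Lh$. The moments of order $<N$ of $h-h^r$ and of $h^{2\rho}-h^\rho$ vanish. Therefore, by \eqref{a} and \eqref{c},
\begin{align*}
\Big|R(h\phi_r)-c_\alpha(x)\int_Lh\Big|
&\le|R((h-h^r)\phi_r)|+\sum_{\rho\ge r}|R(h^{2\rho}\phi_{2\rho}-h^\rho\phi_\rho)|\\
&\lesssim r^k\|h\|_r\sum_{\rho\ge r}\rho^{-\sigma}\lesssim r^{k-\sigma}\|h\|_r\lesssim r^\gamma\|f\|_r .
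\end{align*}
The lemma follows with $D_{F,j}(x)=\sum_{|\alpha|=j}c_\alpha(x)\partial_z^\alpha/\alpha!$.
\end{proof}

\begin{lemma}\label{fourier}
The operators in Lemma \ref{cones} do not depend on $\gamma$ and satisfy \eqref{parity}. For $F\ne P$ they have mean zero.
\end{lemma}

\begin{proof}
We use the expansion at a fixed frequency described in the introduction of \cite{BCRT}. Let $g\in C_c^\infty$ and $\xi\in\Z^d$. On a face $\Gamma=T_F\cap L_G$ with $\xi_G=0$, the exponential $e^{-2\pi it\xi\cdot y}$ equals $1$. If $\xi_G\ne0$, then
\[
\int_\Gamma ge^{-2\pi it\xi\cdot y}=\int_\Gamma\frac{\xi_G\cdot\nabla g}{2\pi it|\xi_G|^2}\,e^{-2\pi it\xi\cdot y}-\sum_{\Gamma'}\frac{\xi_G\cdot a_{\Gamma'}}{2\pi it|\xi_G|^2}\int_{\Gamma'}ge^{-2\pi it\xi\cdot y},
\]
where the $\Gamma'$ are the facets of $\Gamma$ and the $a_{\Gamma'}$ are their outer unit normals. Each step produces $1/t$ and a factor odd in $\xi$. By iteration $\widehat{g\chi_{T_F}}(t\xi)\sim\sum_\ell A_\ell(g,\xi)t^{-\ell}$, with $A_\ell(g,-\xi)=(-1)^\ell A_\ell(g,\xi)$, and with $A_\ell(g,0)=0$ for $\ell\ge1$.

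On the other hand, the Fourier coefficients of $R_F(g(\cdot/t),\cdot)$ are $O(t^\gamma)$. Comparing powers of $t$ we find, for $\ell<d-\gamma$,
\begin{equation}\label{coeff}
A_\ell(g,\xi)=\sum_{G\supseteq F,\ \codim G\le\ell}\ \int_{T_F\cap L_G}\widehat D_{G,\ell-\codim G}(\xi)\,g .
\end{equation}
An operator $D$ normal to $F$ is determined by the functional $g\mapsto\int_{L_F}Dg$. So, by descending induction on $F$, the Fourier coefficients $\widehat D_{F,j}(\xi)$ are independent of $\gamma$, have the required parity, and vanish at $\xi=0$ when $F\neq P$. Regularity transfers these properties to $D_{F,j}(x)$.
\end{proof}

Formula \eqref{coeff} also computes the operators. If $G$ is a rational facet with primitive inner normal $a$, it gives
\begin{equation}\label{facet}
D_{G,j}(x)=-|a|^{-2j-1}B_{j+1}(a\cdot x)\,(a\cdot\nabla)^j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
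Only \eqref{EM} remains to be proved. Let $\|g\|_{C^s}=1$. Choose $\kappa(P)<\gamma<d-s$ so that $[\gamma,d-s)$ contains no integer, and set
\[
\mathcal R(f)=\sum_{n}\omega_{tP}(n+x)f(n+x)-\sum_F\sum_{j<\dim F-\gamma}\int_{tF}D_{F,j}(x-tv_F)f .
\]
Then $t^{-d}\mathcal R(g(\cdot/t))$ is the difference in \eqref{EM}, with the sum extended to $\ell\le s$. The possible extra term is $O(t^{-s})$, so it suffices to show that $\mathcal R(g(\cdot/t))=O(t^{d-s})$.

There is $c>0$ such that a ball of radius $ct$ either misses $tP$, or inside it $tP$ coincides with some $tv_F+T_F$. If $G\supseteq F$, then $v_F-v_G\in L_G$, so $D_{G,j}(x-tv_G)=D_{G,j}(x-tv_F)$. Hence, for $f$ supported in such a ball, $\mathcal R(f)$ equals $0$ or $R_F(f(\cdot+tv_F),x-tv_F)$. Lemma \ref{cones} and a partition of unity give, for every smooth $f$,
\begin{equation}\label{global}
|\mathcal R(f)|\lesssim(t/r)^dr^\gamma\|f\|_r\qquad(1\le r\le t).
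\end{equation}

Let $g_i$ be the convolution of $g$ with $2^{id}\Theta(2^i\cdot)$, where $\Theta$ is a Schwartz function with $\widehat\Theta=1$ near the origin, and let $g_{-1}=0$. By Taylor's formula, $\partial^\alpha(g_i-g_{i-1})=O(2^{i(|\alpha|-s)})$ for every $\alpha$, and $\partial^\alpha(g-g_i)=O(2^{i(|\alpha|-s)})$ for $|\alpha|<s$. Let $2^{i_0}\le t<2^{i_0+1}$, and apply \eqref{global} to $(g_i-g_{i-1})(\cdot/t)$ with $r=2^{-i}t$. Since $d-s-\gamma>0$,
\[
|\mathcal R(g_{i_0}(\cdot/t))|\lesssim\sum_{i=0}^{i_0}t^\gamma2^{i(d-s-\gamma)}\lesssim t^{d-s}.
\]
Finally, $(g-g_{i_0})(\cdot/t)$ and its derivatives of order less than $s$ are $O(t^{-s})$. No other derivatives appear in $\mathcal R$, so this function contributes $O(t^{d-s})$.
\end{proof}

The lower bound needs one more lemma, which rules out cancellation in certain Fourier series.

\begin{lemma}\label{nocancel}
Let $B$ be a compact convex set, symmetric about the origin, and let $q$ be a polynomial of degree less than the positive integer $D$. If a bounded periodic function $f$ has Fourier coefficients $q(\xi)$ at all integer points of $(2D+1)B$, then
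\[
\sum_{\xi\in B\cap\Z^d}|q(\xi)|\le D\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\mathcal N=\#(B\cap\Z^d)$, and set
\[
\tau(x)=\Big|\frac1{\mathcal N}\sum_{\xi\in B\cap\Z^d}e^{2\pi i\xi\cdot x}\Big|^2,\qquad\tau_1=1-(1-\tau)^D .
\]
Then $0\le\tau_1\le D\tau$, so the integral of $\tau_1$ over the torus is at most $D/\mathcal N$. The spectrum of $\tau_1$ lies in $2DB$. Also $\tau_1-1$ vanishes to order at least $D$ at the origin, so $\sum_\xi\widehat{\tau_1}(\xi)q(\xi_0+\xi)=q(\xi_0)$. For $\xi_0\in B\cap\Z^d$ this means that
\[
q(\xi_0)=\int_{[0,1]^d}\tau_1(-x)f(x)e^{-2\pi i\xi_0\cdot x}dx .
\]
Hence $|q(\xi_0)|\le D\|f\|_\infty/\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\gamma=d-s<\kappa(P)$, and suppose that no such $g$ exists. We show that $Z_F(\gamma',\eps)<\infty$ for all $\gamma'>\gamma$, $\eps>0$ and $0<\dim F<d$, which contradicts the definition of $\kappa(P)$.

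Fix $F$, a point $y_0$ in its relative interior, and a small ball about $y_0$ in which $P$ coincides with $y_0+T$. Let $\Delta$ be the Laplacian in the variable $u$. If $h$ is smooth and supported close to the origin, then $g=\Delta h(\cdot-y_0)$ is supported in this ball, and all the integrals $\int_G\partial^\alpha g$ vanish. By our assumption and the Banach-Steinhaus theorem,
\begin{equation}\label{BS}
\sup_x|\Sigma_F((\Delta h)(\cdot/t),x)|\lesssim t^\gamma\|h\|_{C^M}\qquad(t\ge1).
\end{equation}
By a change of $t$, this also holds for $h$ supported in $\{|y|\le r\}$, with a constant that grows polynomially in $r$. A dyadic decomposition then shows that the left side of \eqref{BS} is $O(t^\gamma)$ for every fixed Schwartz function $h$.

Let $D=\nu+3$ and $\eta\in H$. Choose a Schwartz function $h$ that equals $\Psi(u)e^{-\eta\cdot z}$ on $T$, where $\widehat\Psi=1$ on the ball of radius $2D+1$ in $L$. This is possible since $\eta\cdot z\gtrsim|z|$ on $K$. The periodic function in \eqref{BS} has Fourier coefficients
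\[
-4\pi^2t^k\,|t\xi_F|^2\,\widehat\Psi(t\xi_F)\,I(\eta/t+2\pi i\xi).
\]
Take numbers $A_\be\ge1/t$, one for each edge, and $\phi\in C_c^\infty(\R)$ equal to $1$ on $[-2D-1,2D+1]$. Each multiplier
\[
A_\be^{-1}\,(\eta\cdot\be/t+2\pi i\xi\cdot\be)\,\phi(\xi\cdot\be/A_\be)
\]
is the Fourier transform of a measure on the line $\R\be$ with mass $O(1)$. Convolving with these measures clears the denominator of $I$. Lemma \ref{nocancel}, with $B=\{|\xi_F|\le1/t,\ |\xi\cdot\be|\le A_\be\text{ for all }\be\}$, now gives
\[
\sum_{\xi\in B\cap\Z^d}|t\xi_F|^2\,|p(\eta/t+2\pi i\xi)|\lesssim t^{\gamma-k}\prod_\be A_\be .
\]

Let $t$ and the $A_\be$ be powers of $2$, and consider the class of the integer points with
\[
1/(2t)<|\xi_F|\le1/t,\qquad A_\be/2<\max\{1/t,|\xi\cdot\be|\}\le A_\be\quad\text{for all }\be .
\]
Summing over $\eta\in H$ and using Lemma \ref{weights}, we see that the sum of $W(|\xi_F|,\xi)$ over this class is $O(t^{\gamma-k})$. If $t=2^i$ and $\max\{1,\max_\be A_\be\}=2^j$, the class therefore contributes $O(2^{-i(\gamma'-\gamma)-j\eps})$ to $Z_F(\gamma',\eps)$. There are at most $(i+j+1)^\nu$ such classes, so the series converges.
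\end{proof}

\section{Proof of Theorem \ref{values}}\label{sec:values}

\begin{proof}[Proof of (1)]
If $0<|\xi_F|\le1$, then for every chain of faces
\begin{equation}\label{trivial}
|\xi_F|^{d-1-k}\prod_{j>k}|\xi_{F_j}|^{-1}\lesssim\prod_{j>k}(1+|\xi_{F_j}|)^{-1}.
\end{equation}
The right side times $|\xi|^{-\eps}$ is summable over these $\xi$, by comparison with an integral. By Lemma \ref{weights}(3), $Z_F(d-1,\eps)<\infty$. If $F$ is rational, the non-zero values of $|\xi_F|$ are bounded below, and $Z_F(\gamma,\eps)$ converges for every $\gamma$. If all facets are rational, so are all faces, and $\kappa(P)=-\infty$.

Let $G$ be an irrational facet, and let $m\le d-2$ be the rank of $L_G\cap\Z^d$. The orthogonal complement of $L_G\cap\Z^d$ is rational, has dimension $d-m$, and contains the normal to $G$. By Minkowski's theorem, for large $Q$ it contains an integer point with $|\xi|\le Q$ and $0<|\xi_G|\lesssim Q^{-1/(d-m-1)}$. For $\gamma<m$ the corresponding term of $Z_G(\gamma,\eps)$ is at least a constant times $Q^{(d-1-\gamma)/(d-m-1)-1-\eps}$, which is unbounded if $\eps$ is small.
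\end{proof}

\begin{proof}[Proof of (2)]
For a side $G$, the terms of $Z_G(\gamma,\eps)$ are comparable with $|\xi_G|^{\gamma-1}|\xi|^{-1-\eps}$. Let the slope of $G$ have irrationality exponent $\mu$. If $0<\tau<\mu-1$, then $|\xi_G|\le|\xi|^{-\tau}$ infinitely often, and $\kappa(P)\ge1-1/\tau$. If $\tau>\mu-1$, the integer points with $|\xi_G|\le\rho\le1$ are separated by a constant times $\rho^{-1/\tau}$, so $O(Q\rho^{1/\tau})$ non-zero ones have $|\xi|\le Q$. The terms with $|\xi_G|\asymp\rho$ and $|\xi|\asymp Q$ add up to $O(\rho^{\gamma-1+1/\tau}Q^{-\eps})$, and the series converges for $\gamma>1-1/\tau$.
\end{proof}

For (3) we need some notation. Let $\be_1,\dots,\be_d$ be a basis of $\R^d$ with algebraic coordinates, let $L_j$ be the span of the first $j$ vectors, and let $\pi_j$ be the orthogonal projection on $L_j$. For a subspace $U$ and real numbers $b_1\ge\dots\ge b_d$ set
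\[
J(U)=\{j:\ U\cap L_j\ne U\cap L_{j-1}\},\qquad h_b(U)=\sum_{j\in J(U)}b_j .
\]
Thus the section by $U$ of the box with edges $Q^{b_j}\be_j$ has volume of order $Q^{h_b(U)}$. Let
\[
B_b(Q)=\{\xi:\ |\xi\cdot\be_j|\le Q^{-b_j},\ 1\le j\le d\}
\]
be the dual box. On $U^\perp$, the form $\xi\cdot\be_j$ is a combination of the preceding ones exactly when $j\in J(U)$. So the remaining forms are coordinates on $U^\perp$, and up to a bounded dilation $B_b(Q)\cap U^\perp$ is a box in these coordinates. It follows that, for $Q\ge1$ and for a polynomial $q$,
\begin{equation}\label{section}
\operatorname{vol}(B_b(Q)\cap U^\perp)\asymp Q^{h_b(U)-\sum b_j},\qquad
\sup_{B_b(Q)\cap U^\perp}|q|\asymp Q^{\deg_b(q,U)}.
\end{equation}
Here $\deg_b(q,U)$ is the maximum of $-\sum m_jb_j$ over the monomials $\prod_{j\notin J(U)}(\xi\cdot\be_j)^{m_j}$ that occur in the restriction of $q$ to $U^\perp$. It is $-\infty$ if there are none.

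We use the parametric form of Schmidt's subspace theorem \cite{Sch,FW}, as stated in \cite[Theorem 3]{BS} for a single algebraic matrix:

\begin{quote}
\emph{Let $\lambda_1\le\dots\le\lambda_d$ be the successive minima of $\Z^d$ with respect to $B_b(Q)$. The limits $\Lambda_i=\lim_{Q\to\infty}\log\lambda_i/\log Q$ exist. If $\Lambda_r<\Lambda_{r+1}$, then for all large $Q$ the first $r$ minima are attained in a fixed rational subspace of dimension $r$.}
\end{quote}

The next lemma is a piece of the Harder-Narasimhan formalism of \cite{FW,BS}, in the form that we need.

\begin{lemma}\label{count}
Among the rational subspaces that maximize $h_b$ there is one, $U_b$, contained in all the others. For small $\eps>0$ and large $Q$, the integer points of $Q^\eps B_b(Q)$ span $U_b^\perp$, and their number is $Q^{h_b(U_b)-\sum b_j+O(\eps)}$.
\end{lemma}

\begin{proof}
Let $r$ be the number of indices with $\Lambda_i\le0$. Let $V$ be the subspace given by the subspace theorem, with $V=\{0\}$ if $r=0$ and $V=\R^d$ if $r=d$, and put $U_b=V^\perp$. If $\eps$ is smaller than all the positive $\Lambda_i$, the integer points of $Q^\eps B_b(Q)$ span $V$ for large $Q$. Hence their number is comparable with the volume of $Q^\eps B_b(Q)\cap V$, which is given by \eqref{section}.

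Let $U$ be rational and $r'=\dim U^\perp$. Minkowski's second theorem in $U^\perp$ and \eqref{section} give
\[
h_b(U)-\sum b_j\le-(\Lambda_1+\dots+\Lambda_{r'})\le-(\Lambda_1+\dots+\Lambda_r),
\]
with equality for $U=U_b$. If $U^\perp\not\subset V$, the last minimum of $U^\perp\cap\Z^d$ is at least $\lambda_{r+1}$. Then $h_b(U)-\sum b_j\le-(\Lambda_1+\dots+\Lambda_{r'-1})-\Lambda_{r+1}$, which is strictly less than the maximum.
\end{proof}

Fix $1\le k<d$. We call $(b,U)$ a \emph{critical pair} if $b_1=\dots=b_k=1$, if $U$ maximizes $h_b$ among the rational subspaces, and if $L_k\not\subset U$. Given a homogeneous polynomial $q$ and integers $n_k,\dots,n_d$, with $n_j\ge0$ for $j>k$, set
\begin{gather*}
Y(\gamma,\eps)=\sum_{\xi\in\Z^d,\ 0<|\pi_k\xi|\le1}|\pi_k\xi|^\gamma\,|q(\xi)|\,|\xi|^{-\eps}\prod_{j=k}^d|\pi_j\xi|^{-n_j},\\
\mathcal H(b,U)=h_b(U)-\sum_{j=1}^db_j+\sum_{j=k}^dn_jb_j+\deg_b(q,U).
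\end{gather*}

\begin{lemma}\label{model}
Assume that $Y(d-1,\eps)<\infty$ for every $\eps>0$. Then the infimum of the $\gamma$ such that $Y(\gamma,\eps)<\infty$ for every $\eps>0$ equals the supremum of $\mathcal H(b,U)$ over the critical pairs. This number is rational or $-\infty$.
\end{lemma}

\begin{proof}
Suppose that $Y(\gamma,\eps)=\infty$. Group the terms according to the powers of two $A_j$ with $A_j/2<|\pi_j\xi|\le A_j$, $j\ge k$, and put $Q=A_d$ and $A_j=A_k$ for $j<k$. By Liouville's inequality, $A_k\gtrsim Q^{-C}$ for a non-empty group. So there are $O(\log^d2Q)$ such groups for each $Q$, and there is a sequence of groups, with $Q\to\infty$, each contributing at least $Q^{-\eps/2}$. Along a subsequence $A_j=Q^{-b_j+o(1)}$, where $b$ is non-increasing and $b_1=\dots=b_k\ge0$.

If $b_k=0$, these groups contribute $O(Q^{o(1)-3\eps/4}Y(d-1,\eps/4))$, a contradiction. Hence $b_k>0$. The groups lie in $Q^{o(1)}B_b(Q)$, so by Lemma \ref{count} they lie in $U_b^\perp$. In particular $L_k\not\subset U_b$. By the same lemma and \eqref{section}, each contributes at most $Q^{\mathcal H(b,U_b)-\gamma b_k-\eps+o(1)}$. Thus $\mathcal H(b,U_b)>\gamma b_k$, and $(b/b_k,U_b)$ is a critical pair with $\mathcal H>\gamma$.

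Conversely, let $(b,U)$ be critical, with $\mathcal H(b,U)>\gamma$. Replacing $U$ by $U_b\subset U$ keeps the pair critical and, by \eqref{section}, does not decrease $\mathcal H$. Put $B=B_b(Q)\cap U^\perp$. Some $j\le k$ is not in $J(U)$, so the supremum of $|\xi\cdot\be_j|$ on $B$ has order $1/Q$. For polynomials of bounded degree on a box, the supremum of a product is comparable with the product of the suprema. Hence there is $w\in B$ with $|\pi_kw|\asymp1/Q$ and $|q(w)|\asymp Q^{\deg_b(q,U)}$.

Let $\eps$ be small. By Lemma \ref{count}, the set $Q^{2\eps}w+dQ^\eps B$ contains an integer point, and so $Q^{2\eps}w+(d+1)Q^\eps B$ contains at least $Q^{h_b(U)-\sum b_j-O(\eps)}$ integer points. These have the form $Q^{2\eps}(w+w')$ with $w'\in(d+1)Q^{-\eps}B$. For large $Q$ they therefore satisfy
\[
|\pi_k\xi|\asymp Q^{2\eps-1},\qquad|q(\xi)|\gtrsim Q^{\deg_b(q,U)},\qquad|\pi_j\xi|\lesssim Q^{2\eps-b_j}.
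\]
They contribute at least $Q^{\mathcal H(b,U)-\gamma-O(\eps)}$, so $Y(\gamma,\eps)=\infty$ for small $\eps$.

Finally, there are finitely many possibilities for $J(U)$ and for the set of monomials of $q$ on $U^\perp$. For each of them, the vectors $b$ that make $(b,U)$ critical form a rational polyhedron, on which $\mathcal H$ is a maximum of finitely many linear forms with integer coefficients. The supremum is at most $d-1$, so it is rational or $-\infty$.
\end{proof}

\begin{proof}[Proof of (3)]
Fix a face $F$ of dimension $0<k<d$. Complete an algebraic basis of $L_F$ with any ordered choice of linearly independent edge vectors $\be_{k+1},\dots,\be_d$ of $K_F$. For $j>k$, let $n_j$ be the number of edge vectors in $L_j\setminus L_{j-1}$. Then
\[
\prod_\be(|\xi_F|+|\xi\cdot\be|)\lesssim\prod_{j>k}|\pi_j\xi|^{n_j}.
\]
The reverse inequality holds if each $\be_j$ minimizes $|\xi\cdot\be|$ among the edge vectors outside $L_{j-1}$. Hence $Z_F(\gamma,\eps)$ is comparable with the sum of finitely many series $Y(\gamma,\eps)$, one for each choice of the edges and each $|\alpha|\le\deg p_F$, with $q=\partial^\alpha p_F$ and $n_k=k-|\alpha|$. By (1) and Lemma \ref{model}, $\kappa(P)$ is the largest value of the corresponding $\mathcal H(b,U)$ on critical pairs, and it is rational.

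Next apply Lemma \ref{model} to the flags $L_j=L_{F_j}$ of faces of $P$, with $q=1$, $n_k=k$ and $n_j=1$ for $j>k$. Its hypothesis follows from \eqref{trivial}. By Lemma \ref{weights}(3),
\begin{equation}\label{flags}
\kappa(P)\le\max\{h_b(U):\ (b,U)\text{ critical for some $k$ and some flag of faces}\}.
\end{equation}
If $P$ is simple, these are the same series as before, and equality holds.

Let $(b,U)$ be a pair as in \eqref{flags}, and let $l$ be the least index $l\ge k$ such that $L_l$ is rational. We have $J(U+L_l)=J(U)\cup\{1,\dots,l\}$ and $L_l\not\subset U$, so the maximality of $h_b(U)$ forces $b_l\le0$. In particular $l>k$, and $L_{l-1}$ is irrational. Since $b_j\le0$ for $j>l$, the subspace $U\cap L_l$ is also a maximizer. So we may assume that
\begin{equation}\label{reduce}
U\subset L_l,\qquad b_l\le0,\qquad L_{l-1}\text{ is irrational}.
\end{equation}
An irrational face lies in an irrational facet. Hence, if $U\subset L_{l-1}$, then $h_b(U)\le\dim U\le m(P)$.

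Otherwise $l\in J(U)$. Let $r$ be the number of elements of $\{1,\dots,l\}\setminus J(U)$. One of them is at most $k$, and so
\[
0\ge h_b(L_l)-h_b(U)\ge1+(r-1)b_l .
\]
Thus $r\ge2$ and $b_l\le-1/(r-1)$, which gives
\[
h_b(U)\le(l-r-1)-\frac1{r-1}\le l-4\le d-4 .
\]
The example for $d\ge5$ is given in the Appendix.
\end{proof}

\section{Quadrature formulas for real polytopes}

Because of the invariance under $L_F$, the Fourier coefficient $\widehat D_{F,j}(\xi)$ vanishes unless $\xi$ is orthogonal to $F$. Because of the mean zero, $D_{F,j}=0$ if no non-zero integer vector is orthogonal to $F$. In the plane this leaves a very short formula.

\begin{corollary}
Let $P$ and $\mu$ be as in Theorem \ref{values}(2), and let $a_G$ be the primitive inner normal of a rational side $G$. If $1<s<1+1/(\mu-1)$ and $g\in C^s$, then
\[
S_t(g,x)=\int_Pg-\frac1t\sum_{G\text{ rational}}\frac{B_1(a_G\cdot(x-tv_G))}{|a_G|}\int_Gg+O(t^{-s})
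\]
uniformly in $x$. This fails for some smooth $g$ if $s>1+1/(\mu-1)$.
\end{corollary}

\begin{proof}
Combine Theorems \ref{main}, \ref{sharp} and \ref{values} with \eqref{facet}.
\end{proof}

For the simplices of \cite{Bo,S26} the expansion looks exactly as in Theorem \ref{known}, and it holds for real dilations.

\begin{corollary}\label{simplex}
Let $d\ge2$, let $w_1,\dots,w_d$ be positive algebraic numbers linearly independent over $\mathbb Q$, and let $P=\{y:\ y_i\ge0,\ w\cdot y\le1\}$. Then $\kappa(P)=0$. For $0<s<d$ and $g\in C^s$ there are constants $E_{2\ell}$ such that, for all real $t\ge1$,
\[
S_t(g,0)=\int_Pg+\sum_{0<2\ell<s}E_{2\ell}\,t^{-2\ell}+O(t^{-s}).
\]
\end{corollary}

\begin{proof}
The faces through the origin are rational. For any other face $F$, the linear span $V_F$ of $F$ is a coordinate subspace, and $L_F=V_F\cap w^\perp$ contains no non-zero integer vector. In particular $m(P)=0$.

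Let $(b,U)$ be a critical pair satisfying \eqref{reduce}, and let $i$ be the number of positive $b_j$, so that $k\le i<l$. The rational subspace $V=V_{F_i}$ has $J(V)=\{1,\dots,i,l\}$. If $U\ne\{0\}$, then $J(U)$ contains $l$ and misses an index at most $k$. This gives $h_b(U)<h_b(V)$, which is impossible. So $h_b(U)=0$, and $\kappa(P)=0$ by \eqref{flags}.

The vertices do not appear in \eqref{EM}, since $s<d$. If $\dim F\ge1$, an integer vector orthogonal to $L_F$ is orthogonal to the linear span of $F$. Hence $D_{F,j}(-tv_F)=D_{F,j}(0)$, and \eqref{parity} removes the odd powers.
\end{proof}

The acceleration of Huygens and Newton used in \cite{BCRT} therefore applies to these simplices. For example, if $d\ge5$ and $g\in C^4$, then
\[
\frac43S_{2t}(g,0)-\frac13S_t(g,0)=\int_Pg+O(t^{-4}).
\]

Taking $g=1$ in Theorem \ref{main}, we obtain an analogue for real polytopes of McMullen's local formula \cite{McM}.

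\begin{corollary}
If $\kappa(P)<\gamma<d$, then, uniformly in $x$,
\[
\sum_{n\in\Z^d}\omega_{tP}(n+x)=\sum_{\dim F>\gamma}D_{F,0}(x-tv_F)\operatorname{vol}(F)\,t^{\dim F}+O(t^\gamma).
\]
\end{corollary}

If all facets are irrational, only $O(t^{m(P)})$ points $n+x$ lie on the boundary of $tP$, and the left side may be replaced by the number of points of $\Z^d+x$ in $tP$. For algebraic normals and $d\le4$, the remainder is then $O(t^{m(P)+\eps})$ for every $\eps>0$.

\section{Appendix: An example in dimension five and higher}

Borda \cite{Bo} observed that an irrational facet with a lattice of rank $m$ forces jumps of size $t^m$ in the counting function. One may expect these jumps to be the only obstruction when the normals are algebraic. The following simplex shows that they are not, and it completes the proof of Theorem \ref{values}.

Let $d\ge5$, let $a=(\sqrt3,\sqrt5,\sqrt7,\dots)$ consist of the square roots of the first $d$ odd primes, and let $\zeta=(1,\sqrt2,0,\dots,0)$. Both $a$ and $\zeta-a$ have coordinates linearly independent over $\mathbb Q$. Take a simplex with two facets orthogonal to these vectors, and perturb the other normals so that they too have algebraic, linearly independent coordinates. The resulting simplex $P$ has $m(P)=0$, and so $\kappa(P)\le d-4$.

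The two chosen facets meet in a face $F$ of dimension $d-2$, and $L_F^\perp$ is spanned by $a$ and $\zeta$. There are infinitely many integer points $\xi=(n,n',0,\dots,0)$, with $n>0$, such that $|\xi-n\zeta|\le1/n$. They satisfy $|\xi_F|\le1/n$. Also $\xi_F\ne0$, because a vector of $L_F^\perp$ with third coordinate zero is a multiple of $\zeta$. Since $K_F$ is a plane angle, $W_F(|\xi_F|,\xi)\gtrsim n^{-2}$. For $\gamma<d-4$ the corresponding term of $Z_F(\gamma,\eps)$ is at least a constant times $n^{d-4-\gamma-\eps}$, which is unbounded if $\eps$ is small. Hence $\kappa(P)=d-4$.

Thus no facet of $tP$ contains two points of a translate of $\Z^d$, and yet no Euler-Maclaurin formula for $P$ holds uniformly in $x$ beyond the order $t^{-4}$.

\begin{thebibliography}{99}

\bibitem{BV} N. Berline, M. Vergne, \emph{Local asymptotic Euler-Maclaurin expansion for Riemann sums over a semi-rational polyhedron}, arXiv:1502.01671.

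\bibitem{Bo} B. Borda, \emph{Lattice points in algebraic cross-polytopes and simplices}, arXiv:1608.02417.

\bibitem{BCGGM} L. Brandolini, L. Colzani, B. Gariboldi, G. Gigante, A. Monguzzi, \emph{Euler-MacLaurin summation formula on polytopes and expansions in multivariate Bernoulli polynomials}, J. Fourier Anal. Appl. 29 (2023); arXiv:2203.06236.

\bibitem{BCRT} L. Brandolini, L. Colzani, S. Robins, G. Travaglini, \emph{An Euler-Maclaurin formula for polygonal sums}, arXiv:2004.09377.

\bibitem{BS} E. Breuillard, N. de Saxc\'e, \emph{A subspace theorem for manifolds}, arXiv:2101.04055.

\bibitem{DLR} R. Diaz, Q.-N. Le, S. Robins, \emph{Fourier transforms of polytopes, solid angle sums, and discrete volume}, arXiv:1602.08593.

\bibitem{FW} G. Faltings, G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. 116 (1994), 109--138.

\bibitem{GS} V. Guillemin, S. Sternberg, \emph{Riemann sums over polytopes}, Ann. Inst. Fourier 57 (2007), 2183--2195.

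\bibitem{HL} G. H. Hardy, J. E. Littlewood, \emph{Some problems of Diophantine approximation: the lattice-points of a right-angled triangle}, Proc. London Math. Soc. (2) 20 (1922), 15--36; second memoir, Abh. Math. Sem. Univ. Hamburg 1 (1922), 212--249.

\bibitem{Mac} I. G. Macdonald, \emph{Polynomials associated with finite cell-complexes}, J. London Math. Soc. (2) 4 (1971), 181--192.

\bibitem{MR} F. C. Machado, S. Robins, \emph{Coefficients of the solid angle and Ehrhart quasi-polynomials}, arXiv:1912.08017.

\bibitem{McM} P. McMullen, \emph{Lattice invariant valuations on rational polytopes}, Arch. Math. 31 (1978), 509--516.

\bibitem{R} B. Randol, \emph{On the number of integral lattice-points in dilations of algebraic polyhedra}, Internat. Math. Res. Notices (1997), 259--270.

\bibitem{Sch} W. M. Schmidt, \emph{Diophantine approximation}, Lecture Notes in Mathematics 785, Springer, 1980.

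\bibitem{S98} M. M. Skriganov, \emph{Ergodic theory on $SL(n)$, Diophantine approximations and anomalies in the lattice point problem}, Invent. Math. 132 (1998), 1--72.

\bibitem{S26} M. M. Skriganov, \emph{Integer points in a simplex and related Diophantine problems: Hardy-Littlewood asymptotics in higher dimensions}, arXiv:2605.14446.

\bibitem{T} T. Tate, \emph{Asymptotic Euler-Maclaurin formula over lattice polytopes}, arXiv:0908.3073.

\end{thebibliography}

\end{document}
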